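\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Noncommutative marked surfaces and matrices of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the noncommutative Laurent Phenomenon of Berenstein
and Retakh. For every triangulation of a marked surface $\Sigma$, the algebra
$\cA_\Sigma$ contains the group algebra of the triangle group and is a universal
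localization of it, and every curve is an explicit sum of group elements. Up to
signs, the defining relations of $\cA_\Sigma$ say that one matrix has rank two,
and this can be checked on a single triangulation. Injectivity follows from
positivity of the expansions and the Magnus--Fox embedding. The surface may be
closed or non-orientable and may have ordinary and special punctures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of Berenstein and Retakh, the
noncommutative Laurent Phenomenon for marked surfaces
\cite[Theorems 3.30 and 3.36]{BR}. Its polygon case is
\cite[Theorems 2.8 and 2.10]{BR}.

Consider first a convex $n$-gon. Its algebra $\cA_n$ has an invertible generator
$x_{pq}$ for each directed chord $(p,q)$. The generators obey the
\emph{triangle relations}
\begin{equation}\label{eq:triangle}
x_{pi}x_{ki}^{-1}x_{kp}=x_{pk}x_{ik}^{-1}x_{ip}
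\qquad\text{for distinct $p,i,k$,}
\end{equation}
and the \emph{exchange relations}
\begin{equation}\label{eq:exchange}
x_{pq}=x_{pi}x_{ki}^{-1}x_{kq}+x_{pk}x_{ik}^{-1}x_{iq}
\qquad\text{whenever $(p,q)$ crosses $(i,k)$.}
\end{equation}
Iterating \eqref{eq:exchange} expands each $x_{pq}$ in the chords of a given
triangulation $\Delta$. The substantial part of the theorem is the converse:
these expansions satisfy \emph{all} the relations, provided that
\eqref{eq:triangle} holds in the triangles of $\Delta$. In
\cite[Section 2.14]{BR} this is proved by following the expansions through
flips, by means of an intricate involution on their terms.

We use linear algebra instead. Put $a_{pq}=\sgn(q-p)\,x_{pq}$ and $a_{pp}=0$.
Then \eqref{eq:triangle} and \eqref{eq:exchange} are both instances of
\begin{equation}\label{eq:rank}
a_{pq}=a_{pi}a_{ki}^{-1}a_{kq}+a_{pk}a_{ik}^{-1}a_{iq},
\end{equation}
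which says that the columns $i$ and $k$ of the matrix $(a_{pq})$ span all its
columns. The expansions have this property for $(i,k)\in\Delta$, and the
Steinitz exchange argument carries it to every other pair
(Theorem \ref{th:polygon}). No second triangulation is needed.

A marked surface $\Sigma$ is treated on its universal cover, where each relation
lies in a finite polygon. This identifies $\cA_\Sigma$ with a universal
localization of the group algebra $\QQ\TT_\Delta$ of the triangle group
(Theorem \ref{th:main}). It remains to see that $\QQ\TT_\Delta$ injects into
the localization. In \cite{BR} this rests on a classification of the triangle
groups and on the Lewin--Lewin embedding theorem for one-relator groups
\cite{LL}. We need neither. The elements to be inverted are nonempty sums of
group elements, and $\TT_\Delta$ is free or free-by-cyclic
(Proposition \ref{pr:group}), so geometric series invert them.

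The closest earlier work is the following. Cuntz, Holm and J{\o}rgensen
developed a theory of noncommutative weak friezes on polygons, building on
\cite{CJ}. The statement of Theorem \ref{th:polygon} is a special case of their
expansion and gluing theorems \cite[Theorems B--D]{CHJ2}; what we offer for
polygons is a direct proof. The inductive derivation of the expansion in
Section \ref{sec:recursion} follows the pattern of these papers and of
Schiffler's commutative formula \cite{Sch}. Kineider and Rogozinnikov \cite{KR}
gave another proof of the Laurent Phenomenon, for orientable surfaces without
special punctures, using spectral networks and twisted local systems.

That the relations describe a rank two object is also a known principle. It
appears in the quasi-Pl\"ucker coordinates of \cite[Section 2.6]{BR}, in the
local systems of \cite{GK,KR}, and in the tameness of noncommutative friezes
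\cite{CHJ1}. The surface glued from hexagons in Section \ref{sec:group}, with
its sources and sinks, is the ramified double cover of \cite[Section 2.2]{KR}.
Its connection with $\TT_\Delta$ is credited in \cite{BR} to Kapovich.
Extensions to tagged triangulations and to orbifold points of higher order,
which we do not treat, are in \cite{BHR}.

None of these results is used below. We rely only on basic surface topology and
on the Magnus--Fox theorem, which is stated in the Appendix together with the
consequence that we need.

\section{Noncommutative polygons}

\subsection{Definitions and main result}

Let $1,\dots,n$, $n\ge3$, be the consecutive vertices of a convex polygon. A
\emph{chord} is an ordered pair of distinct vertices. Two chords \emph{cross} if
their four endpoints are distinct and alternate around the polygon. Fix a
\emph{triangulation} $\Delta$, that is, a maximal set of pairwise non-crossing
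chords. It contains the sides and is closed under reversal.

A \emph{$\Delta$-path} is a sequence $\ii=(i_1,\dots,i_{2m})$, $m\ge1$, whose
\emph{steps} $(i_r,i_{r+1})$ all lie in $\Delta$. A step is \emph{even} or
\emph{odd} according to the parity of $r$. Given units $t_{ij}$,
$(i,j)\in\Delta$, of a ring, put
\[
t_\ii=t_{i_1i_2}\,t_{i_3i_2}^{-1}\,t_{i_3i_4}\cdots
t_{i_{2m-1}i_{2m-2}}^{-1}\,t_{i_{2m-1}i_{2m}} .
\]

\begin{definition}[{\cite[Definition 2.9]{BR}}]\label{def:adm}
A $\Delta$-path from $p$ to $q\ne p$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] every even step crosses $(p,q)$;
\item[(ii)] the steps which cross $(p,q)$ do so at points that advance strictly
from $p$ to $q$.
\end{enumerate}
We write $\Adm(p,q)$ for the set of these paths, and put
\begin{equation}\label{eq:sum}
t_{pq}=\sum_{\ii\in\Adm(p,q)}t_\ii .
\end{equation}
\end{definition}

If $(p,q)\in\Delta$, the only admissible path is $(p,q)$, so the notation is
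consistent.

\begin{theorem}\label{th:polygon}
Let $R$ be any unital ring.

{\rm(a)} The sets $\Adm(p,q)$ are nonempty. If units $x_{pq}\in R$, $p\ne q$,
satisfy \eqref{eq:exchange}, then $x_{pq}=\sum_{\ii\in\Adm(p,q)}x_\ii$.

{\rm(b)} Let units $t_{ij}\in R$, $(i,j)\in\Delta$, satisfy \eqref{eq:triangle}
in each triangle of $\Delta$. If all the sums \eqref{eq:sum} are units, then
they satisfy all the relations \eqref{eq:triangle} and \eqref{eq:exchange}.
\end{theorem}

Part (a) is proved in Section \ref{sec:recursion} and part (b) in
Section \ref{sec:rank}.

\subsection{Admissible paths and proof of Theorem \ref{th:polygon}(a)}
\label{sec:recursion}

A diagonal of $\Delta$ cuts the polygon into two closed halves, and every other
chord of $\Delta$ lies in one of them. This makes admissibility a local
condition.

\begin{lemma}\label{le:local}
A $\Delta$-path is admissible if and only if each even step
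$e_s=(i_{2s},i_{2s+1})$ crosses $(i_{2s-1},i_{2s+2})$.
\end{lemma}

\begin{proof}
Let the path be admissible, from $p$ to $q$. The vertex $i_{2s+2}$ is $q$ or an
endpoint of $e_{s+1}$, so it lies in the half cut off by $e_s$ which contains
$q$. It is not an endpoint of $e_s$, because (ii) forbids retracing $e_s$.
Likewise $i_{2s-1}$ lies strictly on the side of $p$.

Conversely, assume the local condition, and say that $i_{2s-1}$ is behind $e_s$
and $i_{2s+2}$ is in front of it. Then $e_{s+1}$ lies in front of $e_s$, and
$e_s$ lies behind $e_{s+1}$, so the front halves are nested. Since $i_1$ is
strictly behind $e_1$ and $i_{2m}$ is strictly in front of $e_{m-1}$, the chords
$e_1,\dots,e_{m-1}$ cross $(i_1,i_{2m})$ in this order. The odd step joining
$e_s$ to $e_{s+1}$ lies between them and differs from both, while the first and
last steps do not cross $(i_1,i_{2m})$. This gives (i) and (ii).
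\end{proof}

\begin{lemma}\label{le:recursion}
Let $\{i,k,q\}$ be a triangle of $\Delta$, and let $(p,q)$ cross $(i,k)$. Then,
for arbitrary units attached to the chords of $\Delta$, the sums \eqref{eq:sum}
satisfy
\[
t_{pq}=t_{pi}t_{ki}^{-1}t_{kq}+t_{pk}t_{ik}^{-1}t_{iq}.
\]
\end{lemma}

\begin{proof}
Let $H$ be the closed half cut off by $(i,k)$ which contains $p$. Every chord of
$\Delta$ crossing $(p,i)$ or $(p,q)$ lies in $H$. Hence all vertices but the
last of a path in $\Adm(p,i)$ or $\Adm(p,q)$ lie in $H$. In particular, a path
in $\Adm(p,q)$ ends with $(k,q)$ or with $(i,q)$. By symmetry, it suffices to
show that those ending with $(k,q)$ contribute $t_{pi}t_{ki}^{-1}t_{kq}$.

Transform the paths in $\Adm(p,i)$ as follows:
\begin{align*}
(\dots,c,i)&\longmapsto(\dots,c,i,k,q)\qquad\text{if $c\ne k$},\\
(\dots,b,k,i)&\longmapsto(\dots,b,k,q).
\end{align*}
Both rules multiply $t_\ii$ on the right by $t_{ki}^{-1}t_{kq}$. By
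Lemma \ref{le:local}, only the last even step needs to be examined. In the first
rule, for $c\in H\setminus\{i\}$, the step $(i,k)$ crosses $(c,q)$ exactly when
$c\ne k$. In the second, for $b\in H\setminus\{i,k\}$, the vertices $i$ and $q$
lie strictly on the same side of the step $(b,k)$, because $(i,q)\in\Delta$.
Thus the first rule is a bijection onto the paths in $\Adm(p,q)$ ending with
$(i,k,q)$. The second is a bijection onto those ending with $(b,k,q)$, $b\ne i$.
\end{proof}

We now prove Theorem \ref{th:polygon}(a) by induction on the number of chords of
$\Delta$ crossing $(p,q)$. If there are none, then $(p,q)\in\Delta$ and the
claim is clear. Otherwise let $\{i,k,q\}$ be the last triangle through which
$(p,q)$ passes. The chords $(p,i)$ and $(p,k)$ have fewer crossings. So
\eqref{eq:exchange} and Lemma \ref{le:recursion} give the expansion of $x_{pq}$,
and the injection $\Adm(p,i)\to\Adm(p,q)$ above shows that $\Adm(p,q)$ is
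nonempty. \qed

\begin{example}
For the pentagon with diagonals $(1,3)$ and $(1,4)$ we have
$t_{24}=t_{21}t_{31}^{-1}t_{34}+t_{23}t_{13}^{-1}t_{14}$, and
\[
t_{25}=t_{21}t_{41}^{-1}t_{45}+t_{24}t_{14}^{-1}t_{15}
=t_{21}t_{41}^{-1}t_{45}+t_{21}t_{31}^{-1}t_{34}t_{14}^{-1}t_{15}
+t_{23}t_{13}^{-1}t_{15}.
\]
The cancellation in the last term is the second rule of the proof.
\end{example}

\subsection{Rank two and proof of Theorem \ref{th:polygon}(b)}\label{sec:rank}

Put $\varepsilon_{pq}=\sgn(q-p)$, $a_{pq}=\varepsilon_{pq}t_{pq}$ for $p\ne q$,
and $a_{pp}=0$. The entries of $(a_{pq})$ off the diagonal are units by
assumption. Consider the equation \eqref{eq:rank} for $i\ne k$.

\begin{lemma}\label{le:signs}
Equation \eqref{eq:rank} holds trivially if $p\in\{i,k\}$. It is the triangle
relation for the $t$'s if $p=q\notin\{i,k\}$, and the exchange relation for the
$t$'s if $(p,q)$ crosses $(i,k)$.
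\end{lemma}

\begin{proof}
The first claim follows from $a_{ii}=a_{kk}=0$. If $p=q$, the two terms on the
right involve the same three chords with opposite directions, so they carry
opposite signs. Let $(p,q)$ cross $(i,k)$. The sign of the first term on the
right, relative to the left side, is
$(\varepsilon_{pi}\varepsilon_{ki})(\varepsilon_{pq}\varepsilon_{kq})$. Now
$\varepsilon_{pv}\varepsilon_{kv}=-1$ exactly when $v$ is between $p$ and $k$,
and $i$ and $q$ lie on the same side of $(p,k)$. So this sign is $+1$.
Interchanging $i$ and $k$ gives the same for the second term.
\end{proof}

It therefore suffices to prove \eqref{eq:rank} for all $p,q$ and all $i\ne k$.
Let $C_q\in R^n$ be the $q$-th column of $(a_{pq})$, and let
$M_{ik}=C_iR+C_kR$.

\begin{lemma}\label{le:exchange}
Let $i\ne k$ and $C_q\in M_{ik}$. Then \eqref{eq:rank} holds for all $p$, and
$M_{iq}=M_{ik}$ if $q\ne i$.
\end{lemma}

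\begin{proof}
Write $C_q=C_i\alpha+C_k\beta$. The rows $k$ and $i$ give
$\alpha=a_{ki}^{-1}a_{kq}$ and $\beta=a_{ik}^{-1}a_{iq}$. If $q\ne i$, then
$\beta$ is a unit, so $C_k\in M_{iq}$.
\end{proof}

\begin{lemma}\label{le:triangle}
If $\{i,j,k\}$ is a triangle of $\Delta$, then $C_j\in M_{ik}$.
\end{lemma}

\begin{proof}
Put $D_j=C_j-C_ia_{ki}^{-1}a_{kj}-C_ka_{ik}^{-1}a_{ij}$, and define $D_i$ and
$D_k$ by permuting the indices. The triangle relation reads
$a_{ij}a_{kj}^{-1}a_{ki}=-a_{ik}a_{jk}^{-1}a_{ji}$, whence
\[
-D_j\,a_{kj}^{-1}a_{ki}=C_i-C_ja_{kj}^{-1}a_{ki}-C_ka_{jk}^{-1}a_{ji}=D_i .
\]
So $D_i,D_j,D_k$ differ by unit factors on the right, and they have their zero
entries in the same rows.

Take any vertex $p$. It is a vertex of the triangle or lies beyond one of its
sides. After renaming $i,j,k$, either $p=i$ or $(p,j)$ crosses $(i,k)$. In both
cases the $p$-th entry of $D_j$ is zero, by Lemmas \ref{le:signs} and
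\ref{le:recursion}. Hence $D_i=D_j=D_k=0$.
\end{proof}

By Lemmas \ref{le:triangle} and \ref{le:exchange}, the three sides of a triangle
of $\Delta$ give the same module. Any two triangles are connected through common
sides, so all $M_{ik}$ with $(i,k)\in\Delta$ equal one module $M$, which
contains every column.

By Lemma \ref{le:exchange}, the equality $M_{ik}=M$ persists when one index is
replaced by any vertex different from the other index. Two such replacements
reach any pair. Thus $M_{ik}=M$ for all $i\ne k$, and Lemma \ref{le:exchange}
gives \eqref{eq:rank} in general. This proves Theorem \ref{th:polygon}(b). \qed

\section{Noncommutative surfaces}

\subsection{Definitions and main result}\label{sec:surfaces}

Let $\Sigma$ be a compact connected surface, not necessarily orientable. It
carries a finite nonempty set $I$ of marked points, which meets every boundary
component, and a finite set of \emph{special punctures}, which are orbifold
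points of order two. A \emph{curve} is a nontrivial homotopy class of directed
paths in the orbifold $\Sigma\setminus I$ with ends at marked points. These are
the nontrivial reduced curves of \cite{BR}; the trivial ones are set equal to
$1$ there and play no role. The reverse of $\gamma$ is $\overline\gamma$.

A \emph{triangulation} $\Delta$ is a maximal set of non-crossing simple curves,
closed under reversal. It cuts $\Sigma$ into triangles, possibly self-folded,
and monogons with one special puncture each. The \emph{special loop} $\lambda$
bounding such a monogon satisfies $\lambda=\overline\lambda$.

We recall the definitions of \cite[Section 3]{BR} in terms of the universal
orbifold cover $\widetilde\Sigma$ of $\Sigma\setminus I$. Let $\Pi$ be the deck
group and $V$ the set of lifts of marked points. We assume that $\Delta$ has a
triangle. (Otherwise $|V|\le2$, there are no relations, every curve is in
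$\Delta$, and Theorem \ref{th:main} is a tautology.)

Collapse each monogon, so that its special loop becomes a side folded at the
special puncture. Then $\Delta$ lifts to a tiling $\widetilde\Delta$ of
$\widetilde\Sigma$ by ideal triangles, whose dual graph is a tree. So $V$ can be
placed on a circle, and $\Pi$ preserves $\widetilde\Delta$ and the crossing of
chords. The standard dictionary is as follows.

\begin{itemize}
\item Curves are the $\Pi$-orbits $\gamma_{pq}$ of chords $(p,q)$ with ends in
$V$, and $\gamma_{pq}\in\Delta$ if and only if $(p,q)\in\widetilde\Delta$.
\item Triangles and quadrilaterals in $\Sigma$ are the images of convex
triangles and quadrilaterals with vertices in $V$.
\item Every finite subset of $V$ lies in a \emph{tiled polygon}, that is, a
convex polygon which is a finite union of tiles. The tiles through which $(p,q)$
passes form the \emph{canonical polygon} of $\gamma_{pq}$.
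\end{itemize}

\begin{remark}
In \cite[Definition 3.11]{BR} a polygon in $\Sigma$ is given by a map from a
disk, and this map lifts to $\widetilde\Sigma$. We take its sides to be pulled
tight, so that the lift is convex. This is the convention under which a disk
with $n$ marked points has the algebra $\cA_n$, and it is the way polygons are
used in \cite[Theorem 3.21]{BR}.
\end{remark}

\begin{definition}
The $\QQ$-algebra $\cA_\Sigma$ has an invertible generator $x_\gamma$ for each
curve $\gamma$. Its relations are \eqref{eq:triangle} and \eqref{eq:exchange}
for vertices in $V$, where $x_{pq}:=x_{\gamma_{pq}}$. The subalgebra
$\cA_\Delta$ is generated by all $x_\gamma$ and by the $x_\gamma^{-1}$ with
$\gamma\in\Delta$.

The \emph{triangle group} $\TT_\Delta$ has generators $t_\gamma$,
$\gamma\in\Delta$. Its relations are \eqref{eq:triangle} for the tiles, written
in the elements $t_{ij}:=t_{\gamma_{ij}}$. We denote by
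$\ii_\Delta:\QQ\TT_\Delta\to\cA_\Sigma$ the homomorphism
$t_\gamma\mapsto x_\gamma$.
\end{definition}

For $\gamma=\gamma_{pq}$ define $t_\gamma^\Delta\in\QQ\TT_\Delta$ by the sum
\eqref{eq:sum}, taken over the admissible $\widetilde\Delta$-paths. It does not
depend on the lift $(p,q)$, by the $\Pi$-invariance of Lemma \ref{le:local}. By
Definition \ref{def:adm}(i) these paths stay in the canonical polygon. So the
sum is the one in \cite[Theorem 3.30]{BR}, and it can be computed in any tiled
polygon containing $p$ and $q$. Let $S_\Delta$ be the monoid generated by all
$t_\gamma^\Delta$.

\begin{theorem}[Noncommutative Laurent Phenomenon]\label{th:main}
Let $\Delta$ be any triangulation of a marked surface $\Sigma$.

{\rm(a)} $x_\gamma=\ii_\Delta(t_\gamma^\Delta)=\sum_{\ii\in\Adm(p,q)}x_\ii$ for
every curve $\gamma=\gamma_{pq}$.

{\rm(b)} $\ii_\Delta$ extends to an isomorphism from the universal localization
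$\QQ\TT_\Delta[S_\Delta^{-1}]$ onto $\cA_\Sigma$.

{\rm(c)} $\ii_\Delta$ is an isomorphism of $\QQ\TT_\Delta$ onto $\cA_\Delta$.

\noindent Consequently $\cA_\Sigma=\cA_\Delta[\mathbf S^{-1}]$, where
$\mathbf S$ is the monoid generated by all $x_\gamma$.
\end{theorem}

Parts (a) and (b) are proved in Section \ref{sec:ab}. Part (c) is proved in
Section \ref{sec:group} from the following fact.

\begin{proposition}\label{pr:group}
The group $\TT_\Delta$ has a free normal subgroup whose quotient is trivial or
infinite cyclic.
\end{proposition}

\begin{example}
For the $n$-gon, start from one side and attach the $n-2$ triangles one at a
time. Each brings four generators and one relation, which eliminates one of
them. So $\TT_\Delta$ is free of rank $2+3(n-2)=3n-4$, and Theorem \ref{th:main}
also yields \cite[Theorem 2.3]{BR}.
\end{example}

\begin{example}
On a sphere with one marked point and three special punctures, three special
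loops bound a single triangle. Here
\[
\TT_\Delta=\langle t_1,t_2,t_3\mid t_1t_2^{-1}t_3=t_3t_2^{-1}t_1\rangle
\cong\ZZ^2*\ZZ .
\]
So a special puncture does not by itself make $\TT_\Delta$ free, contrary to the
wording of Theorem 3.26(a) in the arXiv version of \cite{BR}. Our proof covers
such surfaces.
\end{example}

\subsection{Localization and proof of Theorem \ref{th:main}(a), (b)}
\label{sec:ab}

Part (a) is Theorem \ref{th:polygon}(a) for $R=\cA_\Sigma$ and a tiled polygon
containing $p$ and $q$.

Put $L=\QQ\TT_\Delta[S_\Delta^{-1}]$. By (a), $\ii_\Delta$ sends $S_\Delta$ to
units, so it extends to a homomorphism $\varphi:L\to\cA_\Sigma$. Each defining
relation of $\cA_\Sigma$ involves at most four points of $V$, and these lie in a
tiled polygon. By Theorem \ref{th:polygon}(b) for $R=L$, the units
$t_\gamma^\Delta\in L$ satisfy this relation. Hence
$x_\gamma\mapsto t_\gamma^\Delta$ defines a homomorphism $\psi:\cA_\Sigma\to L$.

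The composition $\varphi\psi$ fixes every $x_\gamma$ by (a). The composition
$\psi\varphi$ fixes $t_\gamma$ for $\gamma\in\Delta$, so it is the identity by
the universal property of $L$. This proves (b). \qed

\subsection{Triangle groups and proof of Theorem \ref{th:main}(c)}
\label{sec:group}

\begin{proof}[Proof of Proposition \ref{pr:group}]
A triangle of $\Delta$, lifted to a tile with vertices $1,2,3$, contributes the
relator
\[
t_{12}\,t_{32}^{-1}\,t_{31}\,t_{21}^{-1}\,t_{23}\,t_{13}^{-1}.
\]
Renaming the vertices only rotates or inverts this word. Take one hexagon for
each triangle, and label and direct its sides according to the word. A boundary
curve of $\Delta$ labels one side in total, and any other curve of $\Delta$
labels two. (A special loop occurs as one side of one triangle, but it labels
two opposite sides of that hexagon, since $\lambda=\overline\lambda$.)

Glue the sides with equal labels, respecting their directions. The result is a
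compact surface $X$, which is connected because the triangles of $\Delta$ are
connected through their sides. The presentation complex of $\TT_\Delta$ is $X$
with all its vertices identified. It is homotopy equivalent to a wedge of $X$
and circles, so
\[
\TT_\Delta\cong\pi_1(X)*F\qquad\text{with $F$ free.}
\]
If $X$ has boundary or is a sphere, then $\TT_\Delta$ is free and we are done.

Suppose that $X$ is closed and is not a sphere. With $f$ hexagons and $v$
vertices it has $3f$ edges, so $\chi(X)=v-2f$. The exponents in the relator
alternate, so every vertex is a source or a sink. The half-turn of each hexagon
takes a side $\gamma$ to a side $\overline\gamma$ and reverses its direction.
These half-turns therefore define an involution of $X$ exchanging sources and
sinks. Hence $v$ and $\chi(X)$ are even, and $X$ is not the projective plane.

By the classification of closed surfaces there is a surjection
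$\pi_1(X)\to\ZZ$. Extend it by zero on $F$. Its kernel in $\TT_\Delta$ is the
fundamental group of an infinite cyclic cover of $X$ with circles attached. A
connected noncompact surface has free fundamental group
\cite[Section 4.2.2]{St}, so this kernel is free.
\end{proof}

We can now prove Theorem \ref{th:main}(c). By (a), the image of $\ii_\Delta$ is
$\cA_\Delta$. By Theorem \ref{th:polygon}(a), every $t_\gamma^\Delta$ is a
nonempty sum of elements of $\TT_\Delta$. Proposition \ref{pr:group} and
Lemma \ref{le:series} below give an embedding of $\QQ\TT_\Delta$ into a ring in
which all these sums are invertible. This embedding factors through
$\QQ\TT_\Delta[S_\Delta^{-1}]$, hence through $\ii_\Delta$ by (b). So
$\ii_\Delta$ is injective.

Finally, $\ii_\Delta(S_\Delta)=\mathbf S$ by (a), so (b) and (c) give
$\cA_\Sigma=\cA_\Delta[\mathbf S^{-1}]$. \qed

\section{Appendix: Inverting sums of group elements}

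For a subset $S$ of a ring $R$, the \emph{universal localization} $R[S^{-1}]$ is
obtained by freely adjoining a two-sided inverse of each element of $S$. Every
homomorphism from $R$ which sends $S$ to units factors uniquely through it.

We use the following classical result; see \cite[Section 4]{Fox}, and \cite{AD}
for its application to universal localizations.

\begin{theorem}[Magnus, Fox]\label{th:fox}
Let $N$ be a free group with a basis $\{g_\alpha\}$ of any cardinality. Then
$g_\alpha\mapsto1+u_\alpha$ embeds $\QQ N$ in the algebra of formal power series
in noncommuting variables $u_\alpha$. In particular, the augmentation ideal $J$
of $\QQ N$ satisfies $\bigcap_kJ^k=0$.
\end{theorem}

We combine it with the standard construction of skew Laurent series.

\begin{lemma}\label{le:series}
Let $G$ have a free normal subgroup $N$ with $G/N$ trivial or infinite cyclic.
Then $\QQ G$ embeds in a ring in which every nonempty finite sum of elements of
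$G$ is invertible.
\end{lemma}

\begin{proof}
By Theorem \ref{th:fox}, $\QQ N$ embeds in $B=\varprojlim\QQ N/J^k$. A sum of
$r\ge1$ elements of $N$ has the form $r(1-u)$ with $u\in J$, so it has the
inverse $r^{-1}(1+u+u^2+\cdots)$ in $B$. This settles the case $G=N$.

Otherwise, let $z\in G$ generate $G/N$. Conjugation by $z$ preserves $J$, so it
extends to an automorphism $\sigma$ of $B$. Then
$\QQ G=\bigoplus_{k\in\ZZ}\QQ N z^k$ embeds in the ring of series
$\sum_{k\ge k_0}b_kz^k$ with $b_k\in B$ and $zb=\sigma(b)z$. The lowest
coefficient $b$ of a nonempty sum of elements of $G$ is a nonempty sum of
elements of $N$, hence a unit of $B$. So the sum equals $bz^{k_0}(1-w)$, where
$w$ involves only positive powers of $z$, and a second geometric series inverts
it.
\end{proof}

\end{document}
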